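\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
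\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\rnk}{\operatorname{rank}}
\newcommand{\vir}{{\operatorname{vir}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Quadratic Counts of Rational Curves on Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}

\begin{abstract}
We refine the genus zero Gopakumar--Vafa invariants of an arbitrary oriented Calabi--Yau threefold to classes in the Grothendieck--Witt ring. By means of an algebraic moving lemma for rational curves, we show that these classes are unramified at every odd prime of good reduction.
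\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{LP}, Levine and Pauli refine the number of twisted cubics on a complete intersection, the quintic threefold for example, to an element of the Grothendieck--Witt ring $\GW(k)$ of the field of definition. They work on a smooth component of the Hilbert scheme, and they restrict the possible values of the count by extending this component over $\Z[1/6]$. There are similar counts of lines \cite{BW, Pauli}, and on del Pezzo surfaces one can treat rational curves of any degree \cite{KLSW, BRW}.

For curves of higher degree on a threefold one turns to Kontsevich's stack of stable maps, and two problems appear. Multiple covers have automorphisms, so the usual virtual count is a fraction, and one cannot divide by $2$ in $\GW(k)$ without losing all the torsion. Also, in characteristic $p$ the stack is wild once the degree reaches $p$. Coherent duality then fails, and one cannot control the count by spreading it out over $\Z[1/2]$.

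Our goal is to solve both problems, for all Calabi--Yau threefolds and all curve classes. Let $X$ be a smooth projective threefold with trivial canonical bundle over a field $k$ of characteristic zero. An \emph{orientation} in the class $\beta$ is a square root $L$ of the virtual canonical bundle on the stack $\Mb(X,\beta)$ of genus zero stable maps. Over $\C$ there always is one. Serre duality makes the cohomology of $\sO^\vir\otimes L$ into a quadratic form, whose class we denote by $Q_\beta(X)\in \GW(k)$.

Recall that the Gopakumar--Vafa invariants $n_\beta$ are defined from the genus zero Gromov--Witten invariants $N_\beta$ by
\begin{equation}\label{eqn:GV}
N_\beta=\sum_{m\mid\beta}m^{-3}\,n_{\beta/m}.
\end{equation}

\begin{theorem}\label{thm:Main} Let $X$ be oriented in the class $\beta$.\\[5pt]
1. The rank of $Q_\beta(X)$ is $n_\beta$.\\[2pt]
2. If the rational curves involved are rigid (Definition~\ref{def:Rigid}), then
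\[
Q_\beta(X)=\sum_y\Tr_{k(y)/k}\<J_y\>.
\]
Here $y$ runs over the isolated stable maps and $J_y$ is the Jacobian at $y$. Multiple covers contribute nothing.\\[2pt]
3. Suppose that $X$ is the generic fiber of a smooth projective Calabi--Yau threefold over a discrete valuation ring $R$ containing $1/2$, and that the class and the orientation are defined over $R$. Then $Q_\beta(X)$ comes from $\GW(R)$.
\end{theorem}

Part (1) appears to be new even over $\C$, where it reads
\[
n_\beta=\chi\big(\Mb(X,\beta),\ \sO^\vir\otimes (K^\vir)^{1/2}\big).
\]
So the Gopakumar--Vafa invariant is itself an Euler characteristic on the stack of stable maps, and in particular an integer. Integrality was proved by Ionel and Parker \cite{IP} with symplectic methods. Chou and Lee \cite{CL} showed that the $n_\beta$ and the genus zero quantum $K$-invariants determine each other through integral linear transformations. With the twist by $(K^\vir)^{1/2}$, which Nekrasov and Okounkov \cite{NO} introduced for moduli of sheaves, no transformation is needed.

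In part (3) the residue characteristic may be smaller than the degree of the curves, and may divide $\beta$. We prove it more generally for a variety with a vector bundle, which gives a formula for all the threefolds in a family at once. We write $H=\<1\>+\<-1\>$.

\begin{theorem}\label{thm:Family} Let $Y$ be smooth and projective over $\Z[1/2]$, and let $\sE$ be a globally generated vector bundle of rank $\dim Y-3$ with $\det\sE\cong\omega_Y^{-1}$. Suppose that $(Y,\sE)$ is oriented in the class $\beta$. There are $s_\beta\in\Z$ and $\epsilon_\beta\in\{0,1\}$ such that
\begin{equation}\label{eqn:Formula}
Q_\beta(X)=s_\beta+\frac{n_\beta-s_\beta}{2}\cdot H+\epsilon_\beta(\<2\>-1)
\end{equation}
for every field $k$ of characteristic zero and every smooth threefold $X\subset Y_k$ cut out by a section of $\sE$. If the curves are rigid, the right-hand side is the sum of their local indices in any characteristic $\neq2$.
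\end{theorem}

This applies to the complete intersections in smooth toric varieties for which $\sE$ is a sum of nef line bundles and a parity condition holds (Lemma~\ref{lem:Orient}). The integer $s_\beta$ is the signature, a signed count of real curves. We should say that we do not compute $s_\beta$, for which one would want a comparison with real Gromov--Witten invariants such as those of \cite{PSW}. Our method also says nothing at the prime $2$, so $\epsilon_\beta$ is left undetermined.

The definition of $Q_\beta$ extends the coherent duality Euler number of Hopkins, Raksit and Serre, studied in \cite{BW}. The proofs rest on two results. The first is a vanishing theorem for multiple covers of a rigid curve (\S\ref{sec:Covers}), proved by comparing weights in the manner of Atiyah and Hirzebruch \cite{AH}. The second is a moving lemma (\S\ref{sec:Chart}, \S\ref{sec:Moving}). We perturb the equations of $\Mb(X,\beta)$ so that, apart from a locus too small to affect the count, every solution is a cover of a single smooth rigid curve. The idea of reducing to this situation comes from \cite{IP} and from Pardon's generic transversality for complex threefolds \cite{Pardon}. Our perturbation is algebraic and works in mixed characteristic.

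Throughout, $2$ is invertible in all base rings. Stable maps have genus zero and no marked points, and we write $\pi$ for a universal curve and $f$ for a universal map.

\section{Orientations and quadratic counts}\label{sec:Def}

Let $R$ be a field, a discrete valuation ring or $\Z[1/2]$.

\begin{definition} A \emph{Calabi--Yau pair} over $R$ is a smooth projective $R$-scheme $Y$ together with a globally generated vector bundle $\sE$ of rank $\dim Y-3$ such that $\det\sE\cong\omega_{Y/R}^{-1}$.
\end{definition}

A Calabi--Yau threefold is the case $\sE=0$. A \emph{curve class} is a non-zero homomorphism $\beta:\Pic(Y)\to\Z$, and a stable map $f$ has class $\beta$ if $\deg f^*A=\beta(A)$ for all $A\in\Pic(Y)$. After a base-change, or on a subvariety, we continue to test against these same line bundles.

The stack $\Mb(Y,\beta)$ is proper over $R$ with finite diagonal, and is Deligne--Mumford in characteristic zero \cite{AO}. It has a quasi-smooth derived enhancement \cite{STV}. Let $\sM$ be the derived zero locus of the zero section of the vector bundle $\pi_*f^*\sE$ on this enhancement. Then $\sM$ has virtual dimension zero. In characteristic zero we put $N_\beta=\deg[\sM]^\vir$ and define $n_\beta$ by \eqref{eqn:GV}.

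Write $\lambda(\sG)=\det R\pi_*f^*\sG$, and let $\mathfrak M$ be the stack of prestable curves of genus zero. The virtual canonical bundle on $\Mb(Y,\beta)$ is
\[
K^\vir=\omega_{\mathfrak M}\otimes\lambda(T_Y)^{-1}\otimes\lambda(\sE).
\]

\begin{definition} An \emph{orientation} of $(Y,\sE)$ in the class $\beta$ is a line bundle $L$ on $\Mb(Y,\beta)$ with an isomorphism $\rho:L^{\otimes2}\xrightarrow{\sim}K^\vir$.
\end{definition}

\begin{lemma}\label{lem:Orient} 1. A Calabi--Yau threefold over $\C$ has an orientation in every class.\\[2pt]
2. Suppose that $\Pic(Y)$ is free of finite rank and that $T_Y-\sE=\sum_i\pm A_i$ in $K_0(Y)$, with $A_i$ line bundles. If $\sum_i\pm A_i^2$ is divisible by $4$ in $\Sym^2\Pic(Y)$, then $(Y,\sE)$ has an orientation in every class.
\end{lemma}

\begin{proof} Let $\delta\subset\mathfrak M$ be the divisor of singular curves. The bundle $\omega_{\mathfrak M}$ is trivial on the complement $B\mathrm{PGL}_2$, and the action of the automorphisms of a curve with one node shows that $\omega_{\mathfrak M}\cong\sO(-2\delta)$. So it remains to see that $\lambda(T_Y-\sE)$ is a square.

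For (1), we have $c_1(\lambda(T_X))=-\pi_*f^*c_2(X)$. This holds rationally by Grothendieck--Riemann--Roch. It holds in integral cohomology because both sides come from the stack of genus zero curves with an $\SL_3$-bundle, which is simply connected. On a spin $6$-manifold $w_4$ equals the Wu class $v_4$, which is zero. Thus $c_2(X)$ is even, and the Kummer sequence gives a square root.

For (2), choose a basis $H_a$ of $\Pic(Y)$. The Deligne pairing $\<-,-\>$ is bilinear \cite{Deligne}, so in additive notation
\[
\lambda\Big(\sum_ax_aH_a\Big)=\sum_ax_a\lambda(H_a)+\sum_a\binom{x_a}{2}\<H_a,H_a\>+\sum_{a<b}x_ax_b\<H_a,H_b\>.
\]
Since $\sum\pm A_i=0$ in $\Pic(Y)$, the linear terms cancel in $\sum\pm\lambda(A_i)$. The remaining coefficients are those of $\frac12\sum\pm A_i^2$, which are even.
\end{proof}

\begin{ex} For a threefold complete intersection of odd degrees in $\P^n$, the condition in (2) is the congruence of \cite{LP}: an even number of the degrees are $\equiv-1\bmod 4$. For the intersection of two multilinear hypersurfaces in $(\P^1)^5$ we find $\sum\pm A_i^2=-4\sum_{a<b}H_aH_b$, so the condition holds here too.
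\end{ex}

Now let $R=k$ have characteristic zero and fix an orientation. An embedding $Y\subset\P^n$ makes $\sM$ a derived closed substack of the smooth proper stack of stable maps to $\P^n$. Locally $\sM$ is the derived zero locus of a section of a vector bundle whose rank is the dimension of that stack. By the self-duality of the Koszul complex, the dualizing complex $\omega_\sM$ is a line bundle in degree zero, whose restriction to $\Mb(Y,\beta)$ is canonically $K^\vir$; see \cite[\S3.1]{HL}.

Square roots of a line bundle extend uniquely over nilpotent and derived thickenings, so $L$ extends to a square root of $\omega_\sM$. By Serre duality \cite{Nironi}, the trace map gives a non-degenerate symmetric pairing on $R\Gamma(\sM,L)$.

\begin{definition} The \emph{quadratic count} is
\[
Q_\beta(Y,\sE)=[H^0(\sM,L)]+\sum_{i>0}(-1)^i\dim H^i(\sM,L)\cdot H\in\GW(k).
\]
\end{definition}

This is the element of $\GW(k)$ with rank $\chi(\sM,L)$ whose image in $W(k)$ is the Witt class of the complex $R\Gamma(\sM,L)$. It depends on the orientation, which we omit from the notation.

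\begin{lemma}\label{lem:Deform} 1. For an oriented pair over a discrete valuation ring $R\supset\Q$, the counts of the two fibers come from one element of $\GW(R)$.\\[2pt]
2. Let $X\subset Y$ be a smooth threefold cut out by a section $q$ of $\sE$. Then $Q_\beta(X)=Q_\beta(Y,\sE)$ for the restricted orientation, and $X$ and $(Y,\sE)$ have the same invariants $N_\beta$.
\end{lemma}

\begin{proof} Over a regular base of characteristic zero the construction gives a self-dual perfect complex, compatible with base-change. This proves (1). For (2), apply it to the derived zero locus of the section of $\pi_*f^*\sE$ induced by $t\cdot q$, over $k[t]$. The fiber at $t=0$ is $\sM$, and the fiber at $t=1$ is the derived stack of stable maps to $X$. Now use $W(k[t])=W(k)$ and the deformation invariance of the virtual degree.
\end{proof}

\section{Multiple covers}\label{sec:Covers}

Let $Z_m$ be the stack of stable maps to $\P^1$ of degree $m$, with universal map $h$. It is smooth and proper, and $\sF:=R^1\pi_*h^*\sO(-1)$ is a vector bundle of rank $m-1$ on it. For a bundle $\sG$ on $\P^1$ we write $\sG^-:=\sG\otimes\sO_{\P^1}(-1)$.

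The resolution of the diagonal of $\P^1$ shows that $Rh_*\sO$ is an extension of $\sO(-1)\boxtimes\sF$ by $\sO$. For globally generated $\sG$ this gives, in any characteristic, an exact sequence natural in $\sG$,
\begin{equation}\label{eqn:Cover}
0\to H^0(\sG)\otimes\sO_{Z_m}\to\pi_*h^*\sG\to H^0(\sG^-)\otimes\sF\to0.
\end{equation}

The obstruction bundle for covers of a curve with normal bundle $\sO(-1)^{\oplus2}$ is $\sF^{\oplus2}$. In characteristic zero, the Aspinwall--Morrison formula \cite{Manin, Voisin} states that
\begin{equation}\label{eqn:AM}
\int_{Z_m}c_{2m-2}(\sF^{\oplus2})=m^{-3}.
\end{equation}
The coherent counterpart of this number is zero.

\begin{proposition}\label{prop:Vanishing} Let the base be an algebraically closed field of characteristic zero, let $m\ge2$, and let $\Ob=\sF^{\oplus2}$. If $L^{\otimes2}\cong\omega_{Z_m}\otimes\det\Ob$, then
\[
R\Gamma\big(Z_m,\ \Lambda^i\Ob^\vee\otimes L\big)=0\quad\text{for all } i.
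\]
\end{proposition}

\begin{proof} As $\SL_2$ is simply connected, the $\SL_2$-linearization of $L^{\otimes2}$ comes from one of $L$. The cohomology groups are thus representations of $\SL_2$, and it suffices to show that all their weights are positive.

We allow rational weights, normalized so that the tangent lines of $\P^1$ at $0$ and $\infty$ have weights $\pm1$. For a representation $U$ of the torus, let $\|U\|$ be the sum of the absolute values of its weights.

The domain of a torus-fixed stable map consists of components contracted to $0$ or $\infty$, and of covers of degrees $m_i$ totally ramified over these two points. By the normalization sequence, the weights of $\sF$ at such a map are the $a/m_i-1/2$ with $0<a<m_i$, together with some weights $\pm1/2$ from the nodes. All of them lie in $[-1/2,1/2]$, so
\[
\|\Ob\|\le m-1.
\]

By \eqref{eqn:Cover}, the weights of $H^0(h^*T_{\P^1})$ are $0,\pm1$ and the $x\pm1/2$, for $x$ a weight of $\sF$. Hence $\|H^0(h^*T_{\P^1})\|=m+1$. To obtain the tangent space of $Z_m$, we add the deformations of the domain and subtract its infinitesimal automorphisms. Each of the two points over $0$ and $\infty$ on a cover of degree $m_i$ contributes $1/m_i$ if it is a node, and $-1/m_i$ if not. If the domain is reducible, every component contains a node and the total contribution is $\ge0$. If it is irreducible, the total is $-2/m$. The normal bundle $N$ of a fixed component $\Phi$ therefore satisfies
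\[
\|N\|\ge m+1-2/m.
\]

Now stratify $Z_m$ by the Bia\l ynicki-Birula cells \cite[Theorem 5.27]{AHR}, choosing the direction in which the cell of $\Phi$ has tangent directions $N_{<0}$ and normal directions $N_{>0}$. The cohomology with support in this cell is filtered by the cohomology groups on $\Phi$ of the bundles
\[
\Lambda^i\Ob^\vee\otimes L\otimes\det N_{>0}\otimes\Sym^a(N_{>0})\otimes\Sym^b(N_{<0}^\vee).
\]
The weight of $L$ is half that of $\det\Ob\otimes\det N^\vee$. So all weights of these bundles are at least $(\|N\|-\|\Ob\|)/2\ge1-1/m>0$.
\end{proof}

\begin{ex} The stack $Z_2$ is a $\mu_2$-gerbe over the plane of branch divisors. The line bundle $\sF^\vee$ is a square root of $\sO(1)$ on which $\mu_2$ acts non-trivially, and $L=\sO(-2)$. The three bundles in the proposition are $\sO(-2)$, a bundle with no invariants, and $\sO(-1)$.
\end{ex}

\section{A chart over the Chow variety}\label{sec:Chart}

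In \S\ref{sec:Chart}--\S\ref{sec:Rank}, $R$ is either a field of characteristic zero, or a discrete valuation ring of characteristic zero with infinite residue field $\kappa$ of odd characteristic $p$. We write $K$ for its fraction field. We fix a Calabi--Yau pair $(Y,\sE)$ over $R$, an embedding $Y\subset\P^n$, and a class $\beta$ of degree $d$.

Let $M_e$ be the stack of stable maps to $\P^n$ of degree $e$. It is smooth and proper over $R$, of relative dimension
\[
r_e=(n+1)e+n-3.
\]
Put $M=M_d$. The Chow form gives a morphism $\gamma:M\to P$ to a projective space $P$ over $R$, of relative dimension $D$, say. Two geometric points of $M$ have the same image exactly when they define the same cycle.

By Jouanolou's trick, there is an affine space bundle $B\to P$ with $B=\Spec A$ affine. Let $I\subset A$ be the ideal of the preimage of $\gamma(\Mb(Y,\beta))$, and let $\hat B$ be the spectrum of the $I$-adic completion of $A$. Put $\hat M=M\times_P\hat B$. As $A$ is excellent, $\hat B\to P$ is a regular morphism, and so $\hat B$ and $\hat M$ are regular.

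The part of $\hat M$ over $V(I)$ is, as a set, $\Mb(Y,\beta)\times_PB$. Since $V(I)$ contains all closed points of $\hat B$, we have the following principle.
\begin{equation}\label{eqn:Principle}
\parbox{0.85\textwidth}{On a stack proper over $\hat B$, an open condition that holds over $V(I)$ holds everywhere.}
\end{equation}

The image of the universal curve over $\hat M$ is a reduced closed subscheme of $\P^n\times\hat B$. Let $\sC$ be its first infinitesimal neighborhood. Then $\sC$ is projective over $\hat B$, with fibers of dimension at most one.

\begin{lemma}\label{lem:Chart} On $\sC$ there are a vector bundle $\sN$ of rank $n-3$, a section $s$ of $\sN$, and a surjection of vector bundles $\sV_0\to\sN$, with the following properties.\\[5pt]
1. The bundles $f^*\sV_0$ and $f^*(\det\sN(-n-1))$ are trivial on each geometric fiber of the universal curve over $\hat M$. In particular $E:=\pi_*f^*\sN$ is a vector bundle of rank $r_d$.\\[2pt]
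2. The derived zero locus of the section of $E$ induced by $s$ is $\sM\times_PB$.
\end{lemma}

\begin{proof} Let $\sC_0$ be the reduced part of $\sC$ over $V(I)$, and let $\mathfrak Y\subset\mathfrak P$ be the formal completions of $Y\times B\subset\P^n\times B$ along $\sC_0$. Each thickening of $\sC_0$ is proper over an affine scheme with fibers of dimension at most one. So on these thickenings $H^2$ of a coherent sheaf vanishes and $H^1$ is right exact. It follows that $H^2(\mathfrak Y,\sG)=0$ for every coherent $\sG$.

The bundle $N_{Y/\P^n}\oplus\sE$ is globally generated; choose a surjection onto it from $\sO_Y^a$. Let $\sI$ be the ideal of $\mathfrak Y$ in $\mathfrak P$. We extend the following data from $\mathfrak Y$ to $\mathfrak P$, one power of $\sI$ at a time.\\[5pt]
a. The bundle $\sI/\sI^2$, to a bundle $\sN_1^\vee$ with a surjection $s_1:\sN_1^\vee\to\sI$.\\[2pt]
b. The bundle $\sE$, to a bundle $\sN_2$.\\[2pt]
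c. The chosen surjection, to a surjection $\sV_0\to\sN:=\sN_1\oplus\sN_2$, where $\sV_0$ is a bundle extending $\sO^a$.\\[5pt]
At each step an extension exists locally, and any two are locally isomorphic. For (a) this is because $\sI/\sI^2\otimes\sI^i/\sI^{i+1}\to\sI^{i+1}/\sI^{i+2}$ is surjective, and for (c) because $\sV_0\to\sN$ is. The automorphisms of an extension form a coherent sheaf on $\mathfrak Y$. The obstruction to a global extension lies in $H^2$ of this sheaf, and so it vanishes.

Put $s=(s_1,0)$. The $I$-adic completion of $\sC$ maps to $\mathfrak P$, and Grothendieck's existence theorem turns the pullbacks of our data into data on $\sC$.

A trivial bundle on a genus zero curve is rigid, so triviality is an open condition. Thus (1) follows from \eqref{eqn:Principle}, since $\det(N_{Y/\P^n}\oplus\sE)\cong\sO_Y(n+1)$.

For (2), a family of maps classified by either side factors through $\mathfrak P$. There $\mathfrak Y$ is the derived zero locus of $s_1$. A lift of $f$ to $\mathfrak Y$ is therefore the same as a null-homotopy of $f^*s_1$ in $R\pi_*f^*\sN_1$.
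\end{proof}

Next we introduce the perturbations. Let $\sK$ be the kernel of $\sV_0\to\sN$. A finite set of generators of the module $H^1(\sC,\sK)$ defines an extension
\[
0\to\sK\to\tilde\sK\to\sO^b\to0.
\]
Since $H^1$ is right exact on $\sC$ and commutes with base-change, we have:
\begin{equation}\label{eqn:Universal}
\parbox{0.85\textwidth}{For each closed subscheme $C'$ of a geometric fiber of $\sC$, the map $H^1(C',\sK)\to H^1(C',\tilde\sK)$ is zero.}
\end{equation}
Pushing out along $\sK\to\sV_0$ gives a bundle $\sV$ of rank $w=a+b$, with exact sequences
\[
0\to\sV_0\to\sV\to\sO^b\to0,\qquad 0\to\tilde\sK\to\sV\xrightarrow{\phi}\sN\to0.
\]
Like $\sV_0$, the bundle $\sV$ is trivial on the domain of each stable map, and hence on the normalization of each component of the image. So $V:=\pi_*f^*\sV$ is a bundle of rank $w$ on $\hat M$, and $\pi^*V=f^*\sV$.

Let $M'$ be the total space of $V$. Its points are pairs $(f,v)$, with $v$ a section of $f^*\sV$. On $M'$ we have the perturbed section of $E$,
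\[
\sigma(f,v)=s+\phi(v),
\]
and we let $S\subset M'$ be its zero locus.

We need to map $M'$ properly to a scheme. In characteristic zero one can average $v$ over a hypersurface section of the curve. When $p$ divides $d$, we use a higher coefficient of the characteristic polynomial instead.

\begin{lemma}\label{lem:Theta} There are an odd integer $j$, equal to $1$ if $R$ is a field, and a morphism $\theta:M'\to\A^w$, with the following properties.\\[5pt]
1. The induced map $M'\to\hat M\times\A^w$ is finite, and $\theta^{-1}(0)$ is the zero section as a set.\\[2pt]
2. Over $\sM\times_PB$, the derived zero locus of $\theta$ is the product of $\sM\times_PB$ with $\Spec R[v_1,\dots,v_a]/(v_1^j,\dots,v_a^j)$.
\end{lemma}

\begin{proof} If $R$ is not a field, let $j$ be the largest power of $p$ dividing $d$. Take $l>r_d$, invertible in $R$. Then $\binom{ld}{j}$ is a unit in $R$.

Containing a given curve imposes at least $l+1$ conditions on a form of degree $l$. So a general such form $G$ vanishes on no component of any cycle in $\gamma(M)$. We may also take $G$ to be a non-zero-divisor on $\sC$. The divisor $\Delta=\{G=0\}\subset\sC$ is then finite over $\hat B$.

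The formal scheme $\{G=0\}\subset\mathfrak P$ is affine, so the trivialization of $\sV_0$ on $\mathfrak Y$ extends to it. This gives a trivialization of $\sV_0$ on $\Delta$. We also split $\sV\to\sO^b$ over $\Delta$.

The complex $\sA:=R\pi_*Lf^*\sO_\Delta$ is a vector bundle of rank $ld$ on $\hat M$, being an extension of $R^1\pi_*f^*\sO(-l)$ by $\sO$. The $a$ coordinates of $v$ in $\sV_0|_\Delta$ act as endomorphisms $v_1,\dots,v_a$ of $\sA$. Define
\[
\theta_i(f,v)=\binom{ld}{j}^{-1}\operatorname{tr}\big(\Lambda^jv_i\big),\qquad 1\le i\le a,
\]
and let the last $b$ coordinates of $\theta$ be the image of $v$ in $\sO^b$.

Over $\sM\times_PB$, the last $b$ equations cut out $\pi_*f^*\sV_0=\sO^a$. There the $v_i$ are scalars, and $\theta_i=v_i^j$. This proves (2). The $\theta_i$ are homogeneous in $v$ and have no common zero on the projective bundle of $V$ over $V(I)$. By \eqref{eqn:Principle} they have none at all, which proves (1).
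\end{proof}

Put $T=\hat B\times\A^w$. We have obtained a proper morphism
\[
\tau=(\gamma,\theta):M'\to T,
\]
and $\tau(S)$ meets $\hat B\times0$ only in $V(I)$.

\section{A moving lemma}\label{sec:Moving}

In this section $\Omega$ is an algebraically closed field over $R$, of any characteristic.

\begin{lemma}\label{lem:Rank} Let $f:C\to\P^n$ be an $\Omega$-point of $\hat M$ whose reduced image $\bar C$ has degree $e$. Then $\phi:H^0(C,f^*\sV)\to H^0(C,f^*\sN)$ has rank at least $r_e$.
\end{lemma}

\begin{proof} Order the components of $C$ so that the first is not contracted and each initial segment is connected. Let $\bar C_1,\dots,\bar C_c$ be the components of $\bar C$ in order of first appearance. Let $e_i$ be the degree of $\bar C_i$, $\nu_i:\P^1\to\bar C_i$ its normalization, and $\Gamma_i$ the first component of $C$ mapping onto it. For $i>1$ let $x_i\in\Gamma_i$ be the point where $\Gamma_i$ meets the earlier components, and let $x_1\in\Gamma_1$ be any point. Let $\bar x_i\in\P^1$ be the image of $x_i$.

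Take $\psi\in H^0(\P^1,\nu_i^*\sN(-\bar x_i))$. We claim that there is a $v\in H^0(C,f^*\sV)$ such that $\phi(v)$ vanishes on the components before $\Gamma_i$ and is the pullback of $\psi$ on $\Gamma_i$.

Choose a general point $y\in\bar C_i$. On the affine line $\P^1\setminus\{y\}$, lift $\psi$ to a section $u$ of $\nu_i^*\sV_0(-\bar x_i)$. As $\phi(u)$ is regular at $y$, the principal part $\xi$ of $u$ at $y$ is a principal part of $\sK$. By \eqref{eqn:Universal}, $\xi$ is the principal part of a section $u'$ of $\tilde\sK$ on $\bar C\setminus\{y\}$.

Since $f^*\sV_0$ is trivial and $H^1(C,\sO_C)=0$, there is a unique meromorphic section $u''$ of $f^*\sV_0$ that has principal part $f^*\xi$ and vanishes at $x_i$. It is the pullback of $u$ on $\Gamma_i$. It has no poles on the components before $\Gamma_i$, so it vanishes there. Then $v=u''-f^*u'$ is regular and $\phi(v)=\phi(u'')$, which proves the claim.

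In addition, the sections of $f^*\sV_0$ give all values in the fiber of $f^*\sN$ at $x_1$. The space of the $\psi$ has dimension $\deg\nu_i^*\sN=(n+1)e_i$. So the rank is at least $n-3+\sum_i(n+1)e_i=r_e$.
\end{proof}

\begin{lemma}\label{lem:Rigidity} Let $(f,v)\in S(\Omega)$, and let $f_0$ be an $\Omega$-point of the connected component through $f$ of the fiber of $\hat M\to\hat B$. Then there is a $v_0$ with $(f_0,v_0)\in S(\Omega)$ and $\theta(f_0,v_0)=\theta(f,v)$.
\end{lemma}

\begin{proof} The fiber is proper, so we can join $f$ to $f_0$ by a chain of proper curves. We may thus assume that both lie on a smooth proper connected curve $U$ mapping to the fiber. After a finite cover of $U$, the components of the generic member of the family over $U$ are geometrically irreducible.

For each non-contracted component, let $\Gamma\to U$ be the normalization of its closure. The cycle is constant on $U$, so $\Gamma$ maps to the normalization $\P^1$ of a fixed curve, and each fiber of $\Gamma\to U$ maps onto this $\P^1$. As $\sV$ is trivial on $\P^1$, the pullback of $V$ to $\Gamma$ is trivial, and hence $V$ is trivial on $U$.

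Extend $v$ to a global section of $V$ on $U$. On each $\Gamma$ this section is pulled back from $\P^1$, and so is $s+\phi(v)$. The latter vanishes on one fiber of $\Gamma$, hence on $\Gamma$. A section of $f^*\sN$ that vanishes on all non-contracted components is zero. So $\sigma$ vanishes along $U$. Finally, $\theta$ is constant along $U$ because $U$ is proper.
\end{proof}

We now look at covers of smooth curves. For $d=me$, let $\sH_e\subset M_e$ be the scheme of smooth rational curves $C\subset\P^n$ of degree $e$. We map it to $P$ by the cycle $mC$. Let $W_m$ be the scheme of pairs $(C,v)$ with
\[
C\in\sH_e\times_P\hat B,\qquad v\in H^0(C,\sV),\qquad s+\phi(v)=0\text{ on }C.
\]
By the proof of Lemma~\ref{lem:Rank}, $H^0(C,\sV)\to H^0(C,\sN)$ is surjective. So $W_m$ is an affine space bundle of rank $w-r_e$ over $\sH_e\times_P\hat B$, and is regular.

Let $S_m\to W_m$ be the stack of stable maps of degree $m$ to $C$. It is smooth and proper with geometric fibers $Z_m$, and it maps to $S$. The restriction of $\tau$ to $S_m$ factors through $W_m$.

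Take $(C,v)\in W_m(\Omega)$. Let $N_C$ be the normal bundle of $C$ in $\P^n_\Omega$, and let $2C\subset\sC$ be the first infinitesimal neighborhood of $C$ in $\P^n_\Omega$. The section $v$ embeds $C$ in the total space of $\sV|_{2C}$, with a normal bundle $\tilde N$ that is an extension of $N_C$ by $\sV|_C$. On this total space $s+\phi$ is a section of $\sN$ vanishing along $v(C)$, so it has a derivative $\tilde N\to\sN|_C$. Since $\sV|_C^-$ has no cohomology, we get a linear map
\[
\mu_v:H^0(N_C^-)=H^0(\tilde N^-)\to H^0(\sN|_C^-).
\]
Its source has dimension $(n+1)e-2$ and its target has dimension $(n+1)e$.

\begin{definition} A geometric point of $S$ is \emph{good} if it comes from a point of some $S_m$ at which $\mu_v$ is injective.
\end{definition}

\begin{lemma}\label{lem:Generic} For fixed $C$, the map $\mu_v$ is injective for general $v$ with $(C,v)\in W_m$.
\end{lemma}

\begin{proof} We may replace $v$ by $v+u$ for any $u\in H^0(C,\tilde\sK)$. Let $\partial u\in H^1(C,N_C^\vee\otimes\tilde\sK)$ be the obstruction to extending $u$ to $2C$. The boundary map $H^0(\sN|_C^-)\to H^1(\tilde\sK|_C^-)$ is an isomorphism. Computing with local extensions of $v$ and $u$, we see that it identifies
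\[
\mu_{v+u}(\eta)-\mu_v(\eta)\quad\text{with}\quad\pm\,\eta\cdot\partial u,\qquad\eta\in H^0(N_C^-).
\]

By \eqref{eqn:Universal} for $2C$, every class coming from $H^1(C,N_C^\vee\otimes\sK)$ is of the form $\partial u$. If $\eta\ne0$, contraction with $\eta$ is a generically surjective map of bundles on $C$, and so it induces a surjection
\[
H^1(C,N_C^\vee\otimes\sK)\to H^1(\sK|_C^-)=H^1(\tilde\sK|_C^-).
\]
Thus $\mu_{v+u}(\eta)-\mu_v(\eta)$ can be prescribed arbitrarily.

Choose $v$ so that $\mu_v$ has the largest possible rank, and suppose that $\mu_v(\eta)=0$ with $\eta\neq0$. As $\mu_v$ is not surjective, there is a $u$ with $\mu_{v+u}(\eta)$ outside the image of $\mu_v$. Then $\mu_{v+cu}$ has larger rank for general $c\in\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Local} The good locus of $S_m$ maps to $S$ by an open immersion. On this locus the homology sheaves of the Koszul complex $\Kos(\sigma)$ are the $\Lambda^i\Ob^\vee$, for a vector bundle $\Ob$ whose restriction to each geometric fiber $Z_m$ is $\sF^{\oplus2}$.
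\end{lemma}

\begin{proof} Let $M^{(m)}$ be the smooth $R$-stack of degree $m$ covers of curves in $\sH_e$. By \eqref{eqn:Cover}, the map $M^{(m)}\to M$ is a monomorphism with normal bundle
\[
H^0(h^*N_C)/H^0(N_C)=H^0(N_C^-)\otimes\sF.
\]
Let $M'_m\to M'$ be its base-change. On $M'_m$, the section $\sigma$ lies in the subbundle $H^0(C,\sN)$ of $E$, and as a section of this subbundle it cuts out $S_m$ transversally. The quotient bundle is $H^0(\sN|_C^-)\otimes\sF$.

We claim that the derivative of $\sigma$ along $S_m$, as a map from the normal bundle of $M'_m$ to this quotient, is $\mu_v\otimes1$. Derivations of $A$ extend to its completion, so a normal vector is represented by a point of $M'$ with values in the dual numbers. This consists of a tangent vector $\dot z$ of $\hat B$ and a deformation of $v\circ h$ over $\dot z$, as a map to the total space of $\sV$.

Since $H^1(\tilde N)=0$, the curve $v(C)$ also deforms over $\dot z$; this deformation stays over $\sC$, by the definition of $\sC$. The derivative of $s+\phi$ along it is pulled back from $C$, and so is zero in the quotient. The difference of the two deformations is a section of $h^*\tilde N$, on which the derivative of $\sigma$ is given by $\tilde N\to\sN|_C$. The claim now follows from the naturality of \eqref{eqn:Cover}.

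Where $\mu_v$ is injective, the components of $\sigma$ in the quotient therefore generate the ideal of $M'_m$. So $S=S_m$ near a good point. This substack is regular, with excess bundle $\Ob=\operatorname{coker}(\mu_v)\otimes\sF$, and $\operatorname{coker}(\mu_v)$ has dimension two.
\end{proof}

\begin{proposition}[Moving lemma]\label{prop:Moving} Let $F$ be the fraction field or the residue field of $R$, and let $t\in T_F$ be a point of $\tau(S)$. Then $t$ has codimension at least $D$ in $T_F$. If the codimension is $D$, all points of $S$ over $t$ are good.
\end{proposition}

\begin{proof} Let $(f,v)\in S(\Omega)$ lie over $t$, and let $z\in\hat B_F$ be the image of $t$. Suppose that the reduced image $\bar C$ of $f$ has degree $e$ and has $c$ components.

The curve $\bar C$ is connected with rational components, so it is the birational image of a stable map of degree $e$ with at least $c-1$ nodes. Such maps form a locus of dimension at most $r_e-(c-1)$ in $(M_e)_F$, and there are finitely many choices for the multiplicities. As $\hat B\to P$ is flat,
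\[
\operatorname{codim}z\ \ge\ D-r_e+(c-1).
\]
If $c=1$ and $\bar C$ is singular we may add $1$ to the right-hand side, since a general rational curve in $\P^n$, $n\ge3$, is smooth.

Let $\Omega_0\subset\Omega$ be the algebraic closure of the residue field of $z$. The component through $f$ of the fiber of $\hat M\to\hat B$ has an $\Omega_0$-point $f_0$. By Lemma~\ref{lem:Rigidity}, $\theta(f,v)$ lies in the image under $\theta$ of the affine space $\{v_0:\sigma(f_0,v_0)=0\}$. This space is defined over $\Omega_0$, and has dimension at most $w-r_e$ by Lemma~\ref{lem:Rank}. So $t$ has codimension at least $r_e$ in the fiber of $T$ over $z$.

Adding the two estimates gives $\operatorname{codim}t\ge D$, with strict inequality unless $\bar C$ is smooth. If $\bar C$ is smooth, then $(f,v)$ comes from $S_m$ with $m=d/e$. If moreover $\mu_v$ is not injective, Lemma~\ref{lem:Generic} improves the second estimate by $1$.
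\end{proof}

\section{The rank}\label{sec:Rank}

We use Balmer's Witt groups with supports on regular schemes, with their localization sequences, d\'evissage, homotopy invariance and push-forwards; see \cite{Balmer, CH, Gille}. Let $\omega$ denote the pullback of $\omega_{P/R}$ to $B$ or $T$, and let $F$ be as in Proposition~\ref{prop:Moving}.

Call a closed subset $Z\subset T_F$ \emph{admissible} if it meets $\hat B_F\times0$ only in $V(I)$. For such $Z$ we define a degree map
\[
\deg:W^D_Z(T_F,\omega)\to W^D_{V(I)}(\hat B_F,\omega)=W^D_{V(I)}(B_F,\omega)\to W^D(P_F,\omega_P)\to W(F).
\]
The first arrow is restriction to $\hat B_F\times0$, and the equality holds because perfect complexes supported on $V(I)$ are unchanged by completion. The second arrow forgets the support and applies homotopy invariance, and the third is the push-forward. In the same way we get integer-valued degrees on $K_0^Z(T_F)$ and on cycles of codimension $D$ supported in $Z$.

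\begin{lemma}\label{lem:Degree} 1. If $Z$ has codimension $>D$, the degree is zero on $W^D_Z(T_F,\omega)$.\\[2pt]
2. If $Z$ has codimension $\ge D$, the degree of a class in $K_0^Z(T_F)$ is the degree of its cycle of codimension $D$.
\end{lemma}

\begin{proof} Restrict to the coordinate hyperplanes of $\A^w$ one at a time. If $x$ is the coordinate and $\partial$ the boundary map along $\{x=0\}$, the restriction of a Witt class $\alpha$ is $\pm\partial(\<x\>\cdot\alpha|_{x\ne0})$. This is supported on the intersection of $\{x=0\}$ with the closure of $Z\setminus\{x=0\}$. So the codimension of the support does not drop, and in (1) we arrive at a class on $B_F$ supported in codimension $>D$.

By the Gersten--Witt spectral sequence \cite{BalmerWalter}, the group of such classes is filtered by subquotients of the groups $H^i(B_F,\sW(\omega))$ with $i>D$. By homotopy invariance \cite{Fasel}, these equal $H^i(P_F,\sW(\omega_P))=0$.

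For (2), let $Z'\subset Z$ be integral. The restriction of $[\sO_{Z'}]$ to $\{x=0\}$ is zero if $x$ vanishes on $Z'$, and is $[\sO_{Z'}/x]$ otherwise, just as for cycles. We conclude since $\CH^i(B_F)=\CH^i(P_F)$ is zero for $i>D$ and is generated by the class of a fiber for $i=D$.
\end{proof}

Now suppose that $(Y,\sE)$ is oriented in the class $\beta$ over $R$. On $\Mb(Y,\beta)\times_PB$ the bundle $\det V$ is trivial, and $\omega_{M/R}\otimes\det E$ is $K^\vir$. Square roots extend uniquely over nilpotent thickenings. By the existence theorem for proper stacks \cite{Olsson}, $L$ therefore extends to a line bundle $L'$ on $\hat M$ with
\[
L'^{\otimes2}\cong\omega_{M/R}\otimes\det E\otimes\det V^{-1}.
\]
The complex $\Kos(\sigma)\otimes L'$ on $M'$ is then self-dual with respect to $\tau^!\omega[D]$. Over $K$ the stack $M'$ is Deligne--Mumford of characteristic zero, so
\[
\alpha:=R\tau_*\big(\Kos(\sigma)\otimes L'\big)|_{T_K}
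\]
is a perfect complex, self-dual with respect to $\omega[D]$. It is supported on the admissible subset $\tau(S)_K$.

\begin{lemma}\label{lem:Alpha} 1. The degree of $\alpha$ is $\pm Q_\beta(Y_K,\sE)$ in $W(K)$. In $K$-theory its degree is $j^a\cdot\rnk Q_\beta(Y_K,\sE)$.\\[2pt]
2. Let $t\in T_F$ be a point of $\tau(S)$ of codimension $D$ in $T_F$. Over $\Spec\sO_{T,t}$, the stack $S$ is the disjoint union of the good loci of the $S_m$. In the corresponding decomposition of $\alpha$, the summands with $m\ge2$ are zero.
\end{lemma}

\begin{proof} For (1), restrict to $\theta=0$. There $v$ is nilpotent, so the family of sections $s+x\phi(v)$, $x\in\A^1$, has its zeros over $V(I)$. By homotopy invariance we may replace $\sigma$ with $s$.

By Lemmas~\ref{lem:Chart} and \ref{lem:Theta}, the resulting class on $B_K$ is the pullback of $R\gamma_*L$ from $P_K$, tensored with the residue form on $K[v_1,\dots,v_a]/(v_1^j,\dots,v_a^j)$. This form has rank $j^a$. Since $j$ is odd, it is Witt equivalent to the form $\<\pm1\>$ on the middle monomial.

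For (2), the good loci are open in $S$ and pairwise disjoint, and they cover the fiber over $t$ by Proposition~\ref{prop:Moving}. As $\tau$ is proper, they cover $S$ over $\Spec\sO_{T,t}$. On a geometric fiber $Z_m$ of $S_m\to W_m$ we have $L'^{\otimes2}\cong\omega_{Z_m}\otimes\det\Ob$. By Lemma~\ref{lem:Local} and Proposition~\ref{prop:Vanishing}, for $m\ge2$ each homology sheaf of $\Kos(\sigma)\otimes L'$ has zero derived push-forward to $(W_m)_K$.
\end{proof}

\begin{theorem}\label{thm:Rank} Let $(Y,\sE)$ be a Calabi--Yau pair over a field of characteristic zero, oriented in the class $\beta$. Then $\rnk Q_\beta(Y,\sE)=n_\beta$.
\end{theorem}

\begin{proof} We take $R$ to be the given field, so $j=1$. Over a point $t\in\tau(S)$ of codimension $D$, the scheme $W_m$ is finite and reduced. Let $\zeta_m$ be the cycle of codimension $D$ on $T$ whose multiplicity at $t$ is the degree of $W_m$ over $t$.

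By Lemma~\ref{lem:Alpha}(2), the cycle of $\alpha$ is $\zeta_1$. So Lemmas~\ref{lem:Degree}(2) and \ref{lem:Alpha}(1) give
\[
\rnk Q_\beta(Y,\sE)=\deg\zeta_1.
\]

Now consider the localized top Chern class of $(E,\sigma)$, a rational cycle class on $S$. Here $\theta=0$ is the zero section of $V$, and the restriction of this class to it is the pullback of $[\sM]^\vir$. Its push-forward to $T$ therefore has degree $N_\beta$. On the good locus of $S_m$ the class is $c_{2m-2}(\Ob)\cap[S_m]$. By \eqref{eqn:AM} its push-forward is $\sum_mm^{-3}\zeta_m$, and thus
\[
N_\beta=\sum_{m\mid\beta}m^{-3}\deg\zeta_m.
\]

For $m\mid\beta$, repeat this last argument with $M_{d/m}$ in place of $M$, mapping to $P$ by $m$ times the cycle. We keep $\hat B$, $\sC$, $\sN$, $s$, $\sV$ and $G$, and we need no orientation. The normalized trace that defines $\theta$ does not change when we pass from a curve to a cover of it. So the cycle of $m'$-fold covers for the new problem is $\zeta_{mm'}$, and
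\[
N_{\beta/m}=\sum_{m'\mid\beta/m}m'^{-3}\deg\zeta_{mm'}.
\]
Comparing with \eqref{eqn:GV}, descending induction on $m$ gives $\deg\zeta_m=n_{\beta/m}$ for all $m$.
\end{proof}

\section{Extending to $\Z[1/2]$}\label{sec:Integrality}

\begin{theorem}\label{thm:Unramified} Let $R$ be a discrete valuation ring containing $1/2$, with fraction field $K$ of characteristic zero. Let $(Y,\sE)$ be a Calabi--Yau pair over $R$, oriented in the class $\beta$. Then $Q_\beta(Y_K,\sE)$ comes from $\GW(R)$.
\end{theorem}

\begin{proof} By Lemma~\ref{lem:Deform}(1), we may assume that the residue field $\kappa$ has characteristic $p>2$. The image of $W(R)\to W(K)$ is the kernel of the second residue map $\partial:W(K)\to W(\kappa)$ \cite[Chap.~IV]{MH}, so we must show that $\partial Q_\beta=0$. Since $W(\kappa)\to W(\kappa(x))$ is injective, we may replace $R$ with the local ring of $R[x]$ at the generic point of its special fiber. Thus we may assume that $\kappa$ is infinite, and we are in the setting of \S\ref{sec:Chart}.

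Put $Z=\tau(S)$. Localization and d\'evissage give a boundary map
\[
\partial:W^D_{Z_K}(T_K,\omega)\to W^{D+1}_{Z_\kappa}(T,\omega)=W^D_{Z_\kappa}(T_\kappa,\omega).
\]
All the maps in the definition of the degree are defined over $R$, and so they commute with $\partial$. By Lemma~\ref{lem:Alpha}(1),
\[
\partial Q_\beta=\pm\deg(\partial\alpha).
\]

By Proposition~\ref{prop:Moving}, $Z_\kappa$ has codimension at least $D$ in $T_\kappa$. Let $t\in Z_\kappa$ have codimension $D$. By Lemma~\ref{lem:Alpha}(2), over the generic fiber of $\Spec\sO_{T,t}$ the complex $\alpha$ reduces to its summand from $S_1$.

But $S_1$ lies in the open subscheme of $M'$ parametrizing smooth embedded curves, and it is proper over $\Spec\sO_{T,t}$. Grothendieck duality for schemes therefore applies over $R$. It shows that the push-forward of $\Kos(\sigma)\otimes L'$ from a neighborhood of $S_1$ is a self-dual perfect complex on all of $\Spec\sO_{T,t}$. This complex extends $\alpha$, so $\partial\alpha$ vanishes at $t$.

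As this holds for every such $t$, the class $\partial\alpha$ comes from a closed subset of $Z_\kappa$ of codimension $>D$. Its degree is zero by Lemma~\ref{lem:Degree}(1).
\end{proof}

\begin{corollary}\label{cor:Formula} Let $(Y,\sE)$ be a Calabi--Yau pair over $\Z[1/2]$, oriented in the class $\beta$. Then \eqref{eqn:Formula} holds for each smooth threefold cut out by a section of $\sE$ over a field of characteristic zero.
\end{corollary}

\begin{proof} By Theorem~\ref{thm:Unramified}, the class $Q_\beta(Y_\Q,\sE)\in\GW(\Q)$ has zero residue at every odd prime. The signature and the residue maps identify $W(\Q)$ with $\Z\oplus\Z/2\oplus\bigoplus_{p\text{ odd}}W(\mathbb F_p)$ \cite[Chap.~IV, \S2]{MH}. So the Witt class is $s_\beta+\epsilon_\beta(\<2\>-1)$, with $s_\beta\in\Z$ and $\epsilon_\beta\in\{0,1\}$. The rank is $n_\beta$ by Theorem~\ref{thm:Rank}. Now extend scalars and apply Lemma~\ref{lem:Deform}(2).
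\end{proof}

Note that no smoothness is required of the reductions of $X$ in this corollary. Only $Y$ needs to have good reduction.

\section{Counting rational curves}\label{sec:Counting}

Let $X$ be a Calabi--Yau threefold over a field $k$ of characteristic $\ne2$, oriented in the class $\beta$.

\begin{definition}\label{def:Rigid} We say that \emph{the curves of class $\beta$ are rigid} if each geometric point of $\Mb(X,\beta)$ is of one of the following two types.\\[5pt]
a. A reduced isolated point with no automorphisms.\\[2pt]
b. A composition $g\circ h$, where $h$ is a stable map to $\P^1$ of degree $m\ge2$ and $g:\P^1\to X$ is unramified with normal bundle $\sO(-1)^{\oplus2}$.
\end{definition}

This holds, for instance, for a general complex quintic threefold in low degree; see \cite{JK}.

At a point $y$ of type (a), the field $k(y)$ is separable over $k$ and the tangent complex is acyclic. This trivializes $K^\vir_y$, so $\rho$ is a rank one form on $L_y$, which we denote by $\<J_y\>$. If the moduli stack is presented near $y$ as the zero locus of a section of a vector bundle, then $J_y$ is the Jacobian determinant of this section in oriented coordinates.

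\begin{theorem}\label{thm:Count} Suppose that the curves of class $\beta$ are rigid, and let
\[
\Sigma=\sum_y\Tr_{k(y)/k}\<J_y\>,
\]
where $y$ runs over the points of type (a).\\[5pt]
1. If $k$ has characteristic zero, then $\Sigma=Q_\beta(X)$.\\[2pt]
2. Let $(Y,\sE)$ be as in Corollary~\ref{cor:Formula}, and let $X$ be cut out by an element of $H^0(Y,\sE)\otimes k$, with the restricted orientation. Then $\Sigma$ is the right-hand side of \eqref{eqn:Formula}, in any characteristic $\ne2$.
\end{theorem}

\begin{proof} Work first over $\bar k$, and let $g$ be as in (b), with normal bundle $N_g$. As $g$ is unramified and $H^0(h^*N_g)=0$, every infinitesimal deformation of $g\circ h$ factors uniquely through $g$. Also $g$ is birational onto its image, so $g\circ h$ determines $h$. The map $Z_m\to\Mb(X,\beta)$ given by $g$ is therefore an open and closed immersion. The obstruction bundle on its image is $R^1\pi_*h^*N_g=\sF^{\oplus2}$.

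For (1), the homology sheaves of $\sO_\sM$ on such a component are the $\Lambda^i(\sF^{\oplus2})^\vee$. By Proposition~\ref{prop:Vanishing}, the component contributes nothing to $R\Gamma(\sM,L)$. At a point of type (a), the derived structure is trivial and the trace map is $\Tr_{k(y)/k}$.

For (2), we may assume that $k$ has positive characteristic. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Lift the section, to obtain a smooth threefold $\mathcal X$ over $R$. The stack $\Mb(\mathcal X,\beta)$ is \'etale over $R$ at the points of type (a). These points therefore lift to a finite \'etale $R$-scheme carrying a rank one form, and $\Sigma$ lifts to a class $\tilde\Sigma\in\GW(R)$.

After a finite extension of $R$, each of the finitely many maps $g$ lifts to $\mathcal X$, because $H^1(N_g)=0$. As above, the covers of the lifted curves form open substacks of $\Mb(\mathcal X,\beta)$. Together with the \'etale part they contain the special fiber, so by properness they exhaust the stack.

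Hence the curves on the generic fiber are rigid, and the points of type (a) there are the lifts of those on $X$. By (1) and Corollary~\ref{cor:Formula}, $\tilde\Sigma$ equals the right-hand side of \eqref{eqn:Formula} over the fraction field. As $\GW(R)$ injects into the Grothendieck--Witt ring of the fraction field, the two agree over $R$, and so over $k$.
\end{proof}

Theorems~\ref{thm:Rank}, \ref{thm:Count} and \ref{thm:Unramified} with $\sE=0$ give Theorem~\ref{thm:Main}. Corollary~\ref{cor:Formula} and Theorem~\ref{thm:Count} give Theorem~\ref{thm:Family}.

\begin{remark} For $k=\R$, a pair of conjugate points contributes $H$ to $\Sigma$ and a real point contributes $\<\pm1\>$. So in the situation of Theorem~\ref{thm:Family}, every real threefold of the family on which the curves are rigid has at least $|s_\beta|$ real isolated stable maps of class $\beta$. If $2$ is a square in $k$, the count is determined by $n_\beta$ and $s_\beta$ alone.
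\end{remark}

\end{document}
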